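\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{claim}[lemma]{Claim}

\newcommand{\sym}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}

\title{A short proof of tight lower bounds on pure dynamic programming\\ for connectivity problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kluk and Nederlof proved that tropical circuits for the Traveling Salesperson Problem and for the Directed Spanning Tree problem need $2^{\Omega(k\log\log k)}$ gates on certain graphs with pathwidth at most $k$ and $k^{O(1)}$ vertices. Their proof is a reduction to a theorem of Raz and Spieker in communication complexity. A recent strengthening of that theorem by Zhang raises the bound to the optimal $2^{\Omega(k\log k)}$.

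We give a short, self-contained proof of the optimal bound that uses no result from communication complexity. We split a computation into eight parts instead of two. Eight parts are enough to write down a commutator, and a pigeonhole argument of Bochert from 1889 then produces an infeasible solution.
\end{abstract}

\section{Introduction}

One way to learn what an algorithmic technique can do is to turn it into a model of computation and prove lower bounds in that model. Dynamic programming for connectivity problems is a natural candidate. On $N$-vertex graphs of treewidth $k$, the textbook recurrence solves the Traveling Salesperson Problem (TSP) in time $k^{O(k)}N^{O(1)}$, whereas methods based on linear algebra need only $2^{O(k)}N^{O(1)}$~\cite{CNP22,BCKN15}. Kluk and Nederlof~\cite{KN25} showed that no recurrence built from minima and sums can match the algebraic methods. The purpose of this paper is to give a simple proof of their theorem.

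\paragraph{Tropical circuits.}
Such recurrences, known as \emph{pure} dynamic programs, are modeled by circuits whose inputs are the weights of an instance and whose gates compute $\min$ and $+$; see Jukna's book~\cite{Juk23}. We consider three functions of the edge weights of a fixed graph $G$. For directed $G$, let $DTSP_G$ be the least weight of a directed Hamiltonian cycle, and let $DST_G$ be the least weight of a spanning out-tree, that is, of a spanning tree directed away from its root. For undirected $G$, let $TSP_G$ be the least weight of a Hamiltonian cycle.

\paragraph{Earlier proofs.}
The bound proved in \cite[Theorems 1.2--1.4]{KN25} for these three functions is $2^{\Omega(k\log\log k)}$. Its source is the matrix that records which pairs of perfect matchings of $K_{k,k}$ form a Hamiltonian cycle. Raz and Spieker~\cite{RS95} showed that covering the ones of this matrix takes $2^{\Omega(k\log\log k)}$ rectangles. Kluk and Nederlof deduce by random symmetrization that every rectangle is small, and they transfer this to a layered graph. Spanning trees require a second matrix and a separate count.

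Zhang~\cite{Zha26} has since improved the covering bound to $2^{\Omega(k\log k)}$, using an entropy recurrence and an edge-coloring argument. As anticipated in \cite[Section 7]{KN25}, such an improvement carries over to circuits. Both routes thus consist of a substantial theorem about the matrix followed by a reduction.

\paragraph{Our results.}
We prove the three bounds directly, in their optimal form.

\begin{theorem}\label{thm:main}
For each of the three problems and every $k\ge 14$, there is a graph $G$ with $O(k^4)$ vertices and pathwidth at most $k$ for which every tropical circuit calculating the corresponding function,
\[
\text{(a) } DST_G, \qquad \text{(b) } DTSP_G, \qquad \text{(c) } TSP_G,
\]
has $2^{\Omega(k\log k)}$ gates.
\end{theorem}

The textbook recurrences give circuits with $2^{O(k\log k)}$ gates on these graphs, so only the constant in the exponent can be improved. The bound $2^{\Omega(k\log k)}$ also follows by combining \cite{KN25} with \cite{Zha26}. Our contribution is the proof, which dispenses with the matrix, treats all three problems in one argument, and quotes no earlier result.

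The idea is as follows. A circuit with $s$ gates sorts the feasible solutions into at most $s^7$ classes, each with a partition of the vertices into eight parts. Within a class, we may copy each part from a different solution and still obtain a feasible solution. In a large class we find many solutions that differ only at eight cuts, one inside each part, where they permute a bundle of parallel paths by $\sigma,\sigma^{-1},\dots,\sigma,\sigma^{-1}$. Mixing eight of them permutes the paths by
\[
\sigma_8^{-1}\sigma_7\,\sigma_6^{-1}\sigma_5\,\sigma_4^{-1}\sigma_3\,\sigma_2^{-1}\sigma_1 .
\]
If there are many choices for $\sigma$, this product can be made a $3$-cycle that disconnects the solution. Working with eight parts costs only a constant factor in the exponent.

The ingredients have the following origins. Lemma~\ref{lem:boxes} iterates the standard decomposition of monotone circuits into balanced rectangles (see \cite{Juk23}), using parse trees in the manner of Jerrum and Snir~\cite{JS82}. Lemma~\ref{lem:bochert} is Bochert's argument~\cite{Boc89} for bounding the order of a primitive permutation group (see \cite[Section 3.3]{DM96}), which Helfgott and Seress~\cite{HS14} also apply to sets of permutations. The layered graph, its back-and-forth paths, and the count of forbidden arcs in Case~1 of Claim~\ref{clm:box} are adapted from \cite[Section 6]{KN25}. The effect of a $3$-cycle on a Hamiltonian cycle also plays a role in \cite{Zha26}. To our knowledge, the new step is the mixing of eight parts in Case~2.

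\paragraph{Organization.}
Section~\ref{sec:prel} fixes the model and proves the decomposition lemma. Section~\ref{sec:perm} proves the lemma on permutations. Part~(a) of Theorem~\ref{thm:main} is proved in Section~\ref{sec:st}, and parts~(b) and~(c) are deduced in Section~\ref{sec:tsp}. Section~\ref{sec:con} closes with two remarks.

\section{Preliminaries}\label{sec:prel}

We write $[m]=\{1,\dots,m\}$ and let $\sym_m$ be the group of permutations of $[m]$, composed from right to left. The \emph{head} of an arc $u\to v$ is $v$. If $X$ is a set of arcs and $U$ a set of vertices, then $X[U]$ is the set of arcs of $X$ with head in $U$.

\paragraph{Pathwidth.}
A graph has pathwidth at most $k$ if there is a sequence of vertex sets (\emph{bags}) of size at most $k+1$ such that every edge lies within a bag and the bags containing any given vertex form a nonempty interval of the sequence.

\subsection{Tropical circuits}

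A \emph{tropical circuit} is a directed acyclic graph of \emph{gates}, one of which is the output. A gate either holds a variable $x_e$ or the constant $0$, or takes the minimum or the sum of two predecessors. The circuit \emph{calculates} a nonempty family $\cF$ of edge sets if it outputs $\min_{X\in\cF}\sum_{e\in X}x_e$ for all nonnegative integer weights.

The formal definitions in \cite{KN25} use $(\max,+)$ circuits that are correct for all real weights. Our bounds cover these too: negating the weights shows that replacing $\max$ by $\min$ in such a circuit gives a circuit in our sense.

\subsection{Boxes}

Let $\cF$ be a family of spanning out-trees of a directed graph, all with the same root $r$. Let $V$ be the set of vertices other than $r$, and assume $N=|V|\ge 8$. Every member of $\cF$ has exactly $N$ arcs, one entering each vertex of $V$.

\begin{definition}
A \emph{box} is a subfamily $\cB\subseteq\cF$ together with a partition of $V$ into \emph{parts} $U_1,\dots,U_8$, each of size at least $N/16$, such that
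\[
X_1[U_1]\cup\dots\cup X_8[U_8]\in\cF\qquad\text{for all }X_1,\dots,X_8\in\cB .
\]
\end{definition}

\begin{lemma}\label{lem:boxes}
If a tropical circuit with $s$ gates calculates $\cF$, then $\cF$ is a union of at most $s^7$ boxes.
\end{lemma}

\begin{proof}
A \emph{parse tree} is obtained by unfolding the circuit from its output, keeping both predecessors at each sum and one predecessor at each minimum. Its variable leaves form a multiset of arcs, called its \emph{yield}. By distributivity, the circuit outputs the least weight of a yield.

Putting weight $0$ on the arcs of a yield and $1$ elsewhere shows that every yield contains a member of $\cF$. So every parse tree has at least $N$ variable leaves, and if it has exactly $N$, its yield belongs to $\cF$. Call such a tree \emph{tight}. Conversely, every $X\in\cF$ is the yield of a tight tree: with weight $1$ on $X$ and $2$ elsewhere the output is $N$, and a yield of weight $N$ must equal $X$.

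Suppose that two tight trees contain the same gate $g$. Exchanging their subtrees at $g$ gives two parse trees with $2N$ variable leaves in total, so \emph{both are again tight}. In a tight tree, every vertex of $V$ occurs exactly once as the head of a leaf. Hence the two subtrees have the same set of heads. This set therefore depends only on $g$, and we denote it by $D(g)$.

For each $X\in\cF$, fix a tight tree with yield $X$ and select gates $g_1,\dots,g_7$ in it as follows. To select $g_j$, let $W=D(g_1)\cup\dots\cup D(g_{j-1})$. Inductively $|W|\le (j-1)N/8$, so $|V\setminus W|>N/8$. Descend from the output, always moving to a child $g$ that maximizes $|D(g)\setminus W|$, and let $g_j$ be the first gate where this number is at most $N/8$. Each step retains at least half of it, so
\[
U_j:=D(g_j)\setminus W\qquad\text{satisfies}\qquad N/16<|U_j|\le N/8 .
\]
Let $U_8$ consist of the remaining vertices of $V$, of which there are at least $N/8$. The tuple $(g_1,\dots,g_7)$ determines the partition. It remains to show that the members of $\cF$ with a given tuple form a box.

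Let $X_1,\dots,X_8$ be such members, with trees $T_1,\dots,T_8$. Start from $T_8$ and, for $j=7,6,\dots,1$, replace the subtree at $g_j$ by the subtree of $T_j$ at $g_j$. Each replacement keeps the tree tight. It also keeps all seven gates present. Indeed, the sets $D(g_i)$ are nonempty and distinct, so in any tight tree containing both gates, $g_i$ lies below $g_j$ if and only if $D(g_i)\subsetneq D(g_j)$. A selected gate removed with the old subtree thus returns with the new one. For $j\le 7$, the arcs entering $U_j$ are last replaced at step $j$, and those entering $U_8$ are never replaced. So the final tight tree has yield $X_1[U_1]\cup\dots\cup X_8[U_8]$.
\end{proof}

\section{Products of permutations}\label{sec:perm}

\begin{lemma}[after Bochert]\label{lem:bochert}
Let $P\subseteq\sym_m$ with $|P|>m!/\lceil m/2\rceil!$. Then there are $\sigma_1,\dots,\sigma_8\in P$ and $p<q$ in $[m]$ such that
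\[
\pi=\sigma_8^{-1}\sigma_7\,\sigma_6^{-1}\sigma_5\,\sigma_4^{-1}\sigma_3\,\sigma_2^{-1}\sigma_1
\]
maps $q$ to $p$ and fixes every point strictly between them.
\end{lemma}

\begin{proof}
The set $Q=\{\sigma^{-1}\tau:\sigma,\tau\in P\}$ is closed under inverses. Call $A\subseteq[m]$ a \emph{base} if the identity is the only element of $Q$ that fixes $A$ pointwise. The members of $P$ have distinct restrictions to a base $A$, so $|P|\le m!/(m-|A|)!$. Hence every base has more than $m/2$ points.

Take an inclusion-minimal base $A$. Its complement is too small to be a base, so some non-identity $\alpha\in Q$ moves only points of $A$. Let $c$ be a point that it moves. By minimality, some non-identity $\beta\in Q$ fixes $A\setminus\{c\}$ pointwise, and $\beta$ moves $c$ because $A$ is a base. Thus $c$ is the only point moved by both $\alpha$ and $\beta$.

It follows that $c,\alpha(c),\beta(c)$ are distinct, that $\beta$ fixes $\alpha(c)$, and that $\alpha$ agrees with the transposition $t=(c\ \ \alpha(c))$ on all points moved by $\beta$. Therefore
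\[
\alpha\beta\alpha^{-1}\beta^{-1}=t\,\beta t\beta^{-1}=(c\ \ \alpha(c))\,(\beta(c)\ \ \alpha(c)),
\]
which is a $3$-cycle. Let $p<q$ be the two smallest points it moves. Either this $3$-cycle or its inverse maps $q$ to $p$, and both are products of four elements of $Q$.
\end{proof}

\section{Spanning tree}\label{sec:st}

Let $m\ge1$ and $n=64m^3$. The directed graph $G_m$ consists of a root $r$ and \emph{columns} $V_1,\dots,V_{2n}$ of $2m$ vertices each. Any two vertices in the same column or in consecutive columns are joined by arcs in both directions, and $r$ has an arc to every vertex of $V_1$. There are $N=4mn=256m^4$ vertices besides $r$. The bags $\{r\}\cup V_i\cup V_{i+1}$ show that the pathwidth is at most $4m$. No arc enters $r$, so every spanning out-tree is rooted at $r$.

A \emph{labeling} lists the vertices of each column $V_i$ in some order as $f_i(1),\dots,f_i(m),b_i(1),\dots,b_i(m)$. For each $a\in[m]$, it defines a \emph{forward} and a \emph{backward} path,
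\[
F_a:\ f_1(a)\to f_2(a)\to\dots\to f_{2n}(a),
\qquad
B_a:\ b_{2n}(a)\to\dots\to b_2(a)\to b_1(a).
\]
The \emph{snake} of the labeling is the Hamiltonian path
\[
r\to F_1\to B_1\to F_2\to B_2\to\dots\to F_m\to B_m .
\]
A snake determines its labeling. We can therefore draw a uniformly random snake by labeling the columns uniformly and independently.

\begin{lemma}\label{lem:main}
Let $\cF$ be any family of spanning out-trees of $G_m$ that contains all snakes. Every tropical circuit calculating $\cF$ has at least $(\lceil m/2\rceil!)^{1/7}=2^{\Omega(m\log m)}$ gates.
\end{lemma}

Taking for $\cF$ all spanning out-trees and $m=\lfloor k/4\rfloor$ gives Theorem~\ref{thm:main}(a). By Lemma~\ref{lem:boxes}, a circuit with $s$ gates covers the snakes by at most $s^7$ boxes, so Lemma~\ref{lem:main} follows from the next claim.

\begin{claim}\label{clm:box}
A uniformly random snake lies in a given box $\cB\subseteq\cF$ with probability at most $1/\lceil m/2\rceil!$.
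\end{claim}

\begin{proof}
Let $U_1,\dots,U_8$ be the parts of the box. Call the $n$ disjoint sets $V_{2i-1}\cup V_{2i}$ \emph{blocks}.

\medskip\noindent
\emph{Case 1: some part $U_j$ contains no block.}
Since $|U_j|\ge N/16$, this part meets at least $n/16$ blocks. The complete bipartite graph between the two columns of a block is connected, so each of these blocks has vertices $u\in U_j$ and $v\notin U_j$ in different columns. The arcs $u\to v$ and $v\to u$ have their heads in different parts. If each occurred in some member of $\cB$, the box property would give an out-tree containing both. So one of the two arcs occurs in no member of $\cB$.

A random snake uses this forbidden arc with probability $m/(2m)^2=1/(4m)$. The event depends only on the labels in that block, so these events are independent. Hence the snake lies in $\cB$ with probability at most
\[
\Bigl(1-\frac1{4m}\Bigr)^{n/16}\le e^{-m^2}\le\frac1{m!}.
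\]

\medskip\noindent
\emph{Case 2: every part contains a block.}
Choose one block in each part, and renumber the parts so that these blocks appear from left to right. Let \emph{cut $j$} be the gap between the two columns of the block chosen in $U_j$. Every arc across cut $j$ has its head in $U_j$. The eight cuts divide the columns into nine segments, which we number $0,\dots,8$.

For a snake $X$ with labels $f_i,b_i$ and for $\sigma\in\sym_m$, let $X^\sigma$ be the snake obtained by replacing $f_i$ with $f_i\circ\sigma$ in all columns of the odd segments. Inside a segment this only renames the forward paths, and the first and last columns are untouched. So $X^\sigma$ differs from $X$ only in the forward arcs across the cuts. In terms of the labels of $X$, if cut $j$ lies between $V_i$ and $V_{i+1}$, then the forward arcs of $X^\sigma$ across it are, for $a\in[m]$,
\begin{equation}\label{eq:cuts}
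f_i(a)\to f_{i+1}(\sigma(a))\quad\text{if $j$ is odd},
\qquad
f_i(a)\to f_{i+1}(\sigma^{-1}(a))\quad\text{if $j$ is even}.
\end{equation}

Put $P_X=\{\sigma\in\sym_m:X^\sigma\in\cB\}$. For each $\sigma$, the map $X\mapsto X^\sigma$ permutes the snakes, so the probability in the claim is the average of $|P_X|/m!$ over all snakes $X$. If the claim fails, then $|P_X|>m!/\lceil m/2\rceil!$ for some $X$. Take $\sigma_1,\dots,\sigma_8\in P_X$, $\pi$ and $p<q$ from Lemma~\ref{lem:bochert}. By the box property,
\[
Y=X^{\sigma_1}[U_1]\cup\dots\cup X^{\sigma_8}[U_8]
\]
is an out-tree. It crosses cut $j$ as $X^{\sigma_j}$ does, and it agrees with $X$ except for the forward arcs across the cuts.

By \eqref{eq:cuts}, $Y$ contains a directed path from $f_1(a)$ to $f_{2n}(\pi(a))$ for every $a$. If $\pi(a)<m$, this path continues along the backward path $B_{\pi(a)}$ to $f_1(\pi(a)+1)$. As $\pi$ fixes $p+1,\dots,q-1$ and maps $q$ to $p$, these paths close up:
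\[
f_1(p+1)\leadsto f_1(p+2)\leadsto\dots\leadsto f_1(q)\leadsto f_1(p+1),
\]
where only the last path is present if $q=p+1$. So the out-tree $Y$ contains a directed cycle, a contradiction.
\end{proof}

\section{Traveling salesperson problem}\label{sec:tsp}

\subsection{Directed graphs}

Let $G_m^+$ be $G_m$ with an additional arc from every vertex of $V_1$ to $r$. The same bags show that its pathwidth is at most $4m$. In a circuit for $DTSP_{G_m^+}$, replace the variables of the new arcs by $0$. The resulting circuit calculates the family of Hamiltonian paths of $G_m$ that start at $r$ and end in $V_1$. These paths are spanning out-trees, and every snake is among them. Lemma~\ref{lem:main} with $m=\lfloor k/4\rfloor$ now gives Theorem~\ref{thm:main}(b).

\subsection{Undirected graphs}

As in \cite{KN25}, we apply the usual reduction from directed to undirected Hamiltonicity. Form $\bar G_m$ from $G_m^+$ by replacing each vertex $v$ with an undirected path $v^-v^0v^+$, and each arc $u\to v$ with the edge $u^+v^-$. Tripling the bags shows that the pathwidth is at most $12m+2$.

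Each $v^0$ has degree two, so a Hamiltonian cycle of $\bar G_m$ contains every path $v^-v^0v^+$. Its other edges correspond to the arcs of a directed Hamiltonian cycle of $G_m^+$, and every such cycle arises in this way. Replacing the variables of the edges $v^-v^0$ and $v^0v^+$ by $0$ therefore turns a circuit for $TSP_{\bar G_m}$ into a circuit for $DTSP_{G_m^+}$ of the same size. Taking $m=\lfloor (k-2)/12\rfloor$ gives Theorem~\ref{thm:main}(c).

\section{Conclusion}\label{sec:con}

The proof uses the fact that a circuit can be cut in several places at once, which a cover by two-sided rectangles does not allow. This is how it avoids the theorems of \cite{RS95} and \cite{Zha26}, and for the same reason it does not reprove them.

We have not optimized the constants. It would be interesting to determine, for each of the three problems, the infimum of all $c$ for which circuits of size $k^{ck}N^{O(1)}$ exist on all $N$-vertex graphs of pathwidth $k$.

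\end{document}
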